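\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[parfill]{parskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\bdec}{\beta_{\mathrm{dec}}}
\newcommand{\nc}{\nleftrightarrow}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}
\title[Two-Term Asymptotics for Wilson Loops]{Two-Term Asymptotics for Wilson Loops in Potts Lattice Gauge Theory in Codimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2023, Duncan and Schweinhart determined the leading order of Wilson loop expectations in $(d-2)$-dimensional Potts lattice gauge theory on $\Z^d$: an area law in one regime and a perimeter law in the other. We show that, for $d\geq 3$, these are the two terms of a single expansion,
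$-\log \E(W_\gamma)=\tau\,\Area(\gamma)+\kappa\,\Per(\gamma)+o(\Per(\gamma))$ with $0<\kappa<\infty$,
which is uniform in the aspect ratio of the loop. For Ising lattice gauge theory we prove this at every coupling when $d\geq4$ and at every non-critical coupling when $d=3$. For $q\geq3$ we prove it throughout the deconfined phase, and in the confined phase under standard coarse-graining and mixing hypotheses on the dual model. We also show that the correction to the area law for Bernoulli plaquette percolation is exactly of perimeter order in the whole area law regime.
\end{abstract}

\maketitle

\section{Introduction}

We study the second term in the asymptotics of Wilson loop expectations. Aizenman, Chayes, Chayes, Fr\"ohlich, and Russo~\cite{ACCFR} showed that the probability that a rectangular loop in $\Z^3$ is spanned by random plaquettes passes sharply from an area law to a perimeter law. Duncan and Schweinhart carried this over to Potts lattice gauge theory in codimension two. In their theorem, $\bdec$ is the coupling dual to the critical point of the Potts model, and $\beta_{\mathrm{area}}\leq\bdec$ is dual to the point where its surface tension vanishes.

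\begin{Theorem}[Duncan, Schweinhart {\cite[Theorem 5]{DS}}]\label{thm:DS}
For $(d-2)$-dimensional $q$-state Potts lattice gauge theory on $\Z^d$ there are positive, finite constants $c_1(\beta,q)$ and $c_2(\beta,q)$ such that
\begin{align*}
-\log \E_\nu(W_\gamma)&=(c_1+o(1))\,\Area(\gamma) &&\text{if }\beta<\beta_{\mathrm{area}},\\
-\log \E_\nu(W_\gamma)&=(c_2+o(1))\,\Per(\gamma) &&\text{if }\beta>\bdec.
\end{align*}
Here $\gamma$ bounds a $(d-1)$-dimensional box whose shortest side diverges faster than the logarithm of its longest side.
\end{Theorem}

The two thresholds agree for $q=2$ by work of Lebowitz and Pfister~\cite{LP}. Aizenman~\cite{Aiz} gave a random current proof of the sharp transition for $q=2$ and $d=3$, and correlations between pairs of loops were studied in~\cite{DS2}.

In the confined phase, Theorem~\ref{thm:DS} determines $\E_\nu(W_\gamma)$ only up to a factor $e^{o(\Area(\gamma))}$. Physicists expect the perimeter term to persist there. In three dimensions this says that the potential between static quarks at distance $R$ is $\tau R+2\kappa+o(1)$, where $\tau$ is the string tension and $\kappa$ is a finite self-energy; see for example~\cite{Lus}. Information of this precision is obtained at extreme couplings from cluster expansions~\cite{OS,Sei,FV}. The strong coupling expansion perturbs around a flat spanning surface. In three dimensions that surface is believed to become rough well before the deconfinement transition~\cite{Lus}, so the expansion is not expected to cover the confined phase.

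We prove the two-term expansion by an argument which does not need to know whether the surface is rough. To our knowledge, even the bound $O(\Per(\gamma))$ on the correction to the area law was not known outside the perturbative regime, for either the gauge theory or Bernoulli plaquettes. The assumption $d\geq3$ is necessary. For $d=2$ the perimeter is constant, while the Ornstein--Zernike prefactor of the two-point function gives a logarithmic correction.

Several of our tools have precedents. Cutting a large surface into columns and counting its possible traces on their walls goes back to Kesten~\cite{Kes} in first passage percolation; see also~\cite{RT,Zha}. Our flattening lemma rests on the conditional association argument of van den Berg, H\"aggstr\"om, and Kahn~\cite{BHK}. We use Pisztora's coarse graining~\cite{Pis}, capping arguments modeled on De Giorgi's density estimates for minimal surfaces, and chessboard estimates~\cite{FILS}. Lemma~\ref{lem:compare} is a relative of Alexander's ratio weak mixing~\cite{Ale}. The concavity used in the last step was observed by Bachas~\cite{Bac}.

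\section{Background and Main Results}

Fix $d\geq3$. Since most of our arguments concern bonds, we put the bond models on $\Z^d$ and the gauge theory on the dual cubical complex.

\begin{Definition}
For an integer $q\geq2$ and $\beta>0$, Potts lattice gauge theory in codimension two gives a $\Z_q$-valued $(d-2)$-cochain $f$ on a finite complex a probability proportional to $e^{\beta N(f)}$, where $N(f)$ is the number of $(d-1)$-plaquettes on which the coboundary $\delta f$ vanishes. The Wilson loop variable of a $(d-2)$-cycle $\gamma$ is $W_\gamma=e^{2\pi i f(\gamma)/q}$.
\end{Definition}

We write $\nu$ for the infinite volume limit with either free or wired boundary conditions. If $\gamma$ bounds a $(d-1)$-dimensional box $r$, then $\Area(\gamma)$ counts the plaquettes of $r$ and $\Per(\gamma)$ counts the $(d-2)$-cells of $\gamma$.

For real $q\geq1$ and $p\in(0,1)$, set $p^*=(1-p)q/((1-p)q+p)$. The plaquette random-cluster model (PRCM) with parameters $p,q$ consists of the plaquettes dual to the closed bonds of the random-cluster model with parameters $p^*,q$. The event that $\gamma$ bounds a finite chain of these plaquettes is denoted $V_\gamma$. Coefficients are taken in $\Z$ or in $\Z_m$ with $m\geq 2$. For the gauge theory we take $p=1-e^{-\beta}$ and coefficients in $\Z_q$. Thus $\beta>\bdec$ exactly when $p^*<p_c(q)$.

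Distances are measured in the sup norm, $\Lambda_k(x)$ is the cube of radius $k$ about $x$, $\partial\Lambda_k(x)$ is its outer layer of vertices, and $\Lambda_k=\Lambda_k(0)$. For a finite set $D\subset\Z^d$, let $E(D)$ be the set of bonds with an endpoint in $D$. Let $\phi^\xi_D$ be the random-cluster measure on $E(D)$ with parameters $p^*,q$ and boundary condition $\xi$. The free measure is $\phi^0_D$, and in the wired measure $\phi^1_D$ all vertices outside $D$ are identified when counting clusters. See~\cite{Gri} for the basic properties of these measures.

A cube $\Lambda_k(x)$ is \emph{good} if the configuration inside it has exactly one cluster of diameter at least $k$, and this cluster touches all $2d$ faces.

\begin{Definition}\label{def:regular}
The pair $(p^*,q)$ is regular if there are $c,C>0$ such that, for all $k$, all boundary conditions $\xi$, and all bonds $e$ at the origin,
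\begin{align}
\phi^\xi_{\Lambda_{2k}}(\Lambda_k\text{ is good})&\geq 1-Ce^{-ck},\label{eq:R1}\\
\phi^1_{\Lambda_k}(e\text{ is open})-\phi^0_{\Lambda_k}(e\text{ is open})&\leq Ce^{-ck}.\label{eq:R2}
\end{align}
\end{Definition}

Pisztora~\cite[Theorem 3.1]{Pis} proved~\eqref{eq:R1} above the slab threshold, which equals $p_c(q)$ for $q=1$~\cite{GM} and $q=2$~\cite{Bod}. Estimate~\eqref{eq:R2} is trivial for $q=1$. For $q=2$ and $p^*>p_c(2)$ it is contained in the ratio weak mixing theorem of Duminil-Copin, Goswami, and Raoufi~\cite{DGR}. Hence \emph{every supercritical pair with $q\in\{1,2\}$ is regular.} For general $q$, regularity holds when $p^*$ is close to $1$; see~\cite{Cou} for the mixing estimate.

\begin{Theorem}\label{thm:main}
Let $d\geq3$ and $q\geq2$ be integers. Assume one of the following:
\begin{enumerate}
\item[(a)] $(p^*,q)$ is regular;
\item[(b)] $\beta>\bdec$;
\item[(c)] $q=2$, $d\geq4$, and $\beta=\bdec$.
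\end{enumerate}
Then there are constants $0\leq\tau<\infty$ and $0<\kappa<\infty$ such that
\begin{equation}\label{eq:main}
-\log\E_\nu(W_\gamma)=\tau\,\Area(\gamma)+\kappa\,\Per(\gamma)+o(\Per(\gamma))
\end{equation}
for $\gamma=\partial r$, as the shortest side of the box $r$ tends to infinity, uniformly in its other sides. We have $\tau>0$ in case (a) and $\tau=0$ in cases (b) and (c).
\end{Theorem}

Case (a) is the main one. Case (b) removes the restriction on the shape of the loop in Theorem~\ref{thm:DS}, and case (c) concerns the coupling which that theorem omits.

\begin{Corollary}
For Ising lattice gauge theory, \eqref{eq:main} holds for every $\beta>0$ if $d\geq4$, and for every $\beta\neq\bdec$ if $d=3$. In the latter case, if $\gamma_{R,T}$ bounds an $R\times T$ rectangle, then
\[
\lim_{T\to\infty}-\frac1T\log\E_\nu(W_{\gamma_{R,T}})=\tau R+2\kappa+o(1)\qquad\text{as }R\to\infty.
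\]
\end{Corollary}

The limit in $T$ exists by subadditivity, and the formula follows from the uniformity in Theorem~\ref{thm:main}. The order of the second term is determined by a result which does not require $q$ to be an integer.

\begin{Theorem}\label{thm:prcm}
Let $d\geq3$ and $q\in[1,\infty)$, and suppose that $(p^*,q)$ is regular. Let $\mu$ be the infinite volume PRCM. There are constants $\tau,c,C\in(0,\infty)$ such that
\[
e^{-\tau\Area(\gamma)-C\Per(\gamma)}\leq\mu(V_\gamma)\leq e^{-\tau\Area(\gamma)-c\Per(\gamma)}
\]
for the boundary $\gamma$ of every $(d-1)$-dimensional box. In particular, this holds for Bernoulli plaquette percolation at every $0<p<1-p_c(\Z^d)$.
\end{Theorem}

These results stop short of~\eqref{eq:main} for all $q$ and $\beta$. We do not prove regularity in the whole confined phase when $q\geq3$, and we treat the critical coupling only in case (c). For the critical Ising theory in $d=3$ our proof would apply if the wired one-arm probabilities were square summable, as is predicted. The existence of $\kappa$ uses reflection positivity, so we obtain it only for integers $q\geq2$.

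\section{Outline}

Section~\ref{sec:dual} describes $V_\gamma$ in terms of bonds and proves the upper bound in Theorem~\ref{thm:prcm}, which holds at all parameters.

The lower bound is proved in Section~\ref{sec:area}. We take a surface spanning a huge loop and cut it into columns with cross section $r$. Its trace on the walls has entropy $O(\Per(\partial r))$ per column, because long thin tubes are rare (Lemma~\ref{lem:cover}). The columns can be made independent at a cost of the same order (Lemma~\ref{lem:compare}). Finally, no trace is more likely to be spanned than the flat one (Lemma~\ref{lem:flat}). We also show that distant loops interact by $o(\Per)$. Section~\ref{sec:perimeter} gives the corresponding estimates in cases (b) and (c).

Section~\ref{sec:constant} produces the constant $\kappa$. It is defined using periodic stripes. Reflections in coordinate hyperplanes give a lower bound on $-\log\E_\nu(W_\gamma)$. Reflections in diagonal hyperplanes turn stripes into an array of cubes and give the matching upper bound.

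\section{Surfaces and the Dual Bonds}\label{sec:dual}

From now on $n=d-1$, the last coordinate is called vertical, and $c,C$ are positive constants depending only on the model, which may change from line to line. In all the regimes we consider there is a unique infinite volume random-cluster measure $\phi$. This follows from~\eqref{eq:R2} or from the absence of an infinite cluster in the wired measure. We often use finite energy: given all other bonds, a bond takes either state with probability at least $c$.

For a finite set $S\subset\Z^n$, let $\Per(S)$ count the nearest-neighbor pairs with exactly one point in $S$. Let $\chi_S$ be the $1$-cochain equal to $1$ on the upward bonds from $(x,0)$ to $(x,1)$ with $x\in S$, and to $0$ on all other bonds. Under duality, $\chi_S$ is a flat sheet of $|S|$ plaquettes and $\delta\chi_S$ is its boundary $\gamma$. We also write $\gamma$ for the set of vertices of the unit squares on which $\delta\chi_S\neq0$.

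A \emph{witness} for $S$ is a finitely supported $1$-cochain $\alpha$ which vanishes on open bonds and satisfies $\delta\alpha=\delta\chi_S$. Any witness has the form $\chi_S+\delta h$ with $h$ finitely supported. The event $V_S=V_\gamma$ that a witness exists is decreasing in the bonds. Let $V_S^R$ be the event that there is a cochain on the bonds of $\Lambda_R$ satisfying the same conditions within $\Lambda_R$.

By~\cite[Theorem 7]{DS} and duality, $\E_\nu(W_\gamma)$ equals $\phi(V_S)$ for free boundary conditions and $\phi(\bigcap_RV^R_S)$ for wired ones. We will see that these two events agree almost surely in each of our regimes. It therefore suffices to study
\[
F(S)=-\log\phi(V_S).
\]
Witnesses can be added, so the FKG inequality and finite energy give
\begin{equation}\label{eq:subadd}
F(S\sqcup S')\leq F(S)+F(S'),\qquad |F(S)-F(S')|\leq C|S\triangle S'|.
\end{equation}
In particular $F(r)/|r|$ has a limit $\tau$ as all sides of the box $r$ diverge.

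\begin{Proposition}\label{prop:easy}
Every box $r\subset\Z^n$ satisfies $F(r)\geq\tau|r|+c\Per(r)$.
\end{Proposition}

\begin{proof}
Tile a box $B$ with $k^n$ translates $r_i$ of $r$, where $k\geq 2$. If $x\in r_i$ and $y\in B\setminus r_i$ are neighbors, then on the square $\{x,y\}\times\{0,1\}$ we have $\delta\chi_{r_i}\neq0$ and $\delta\chi_B=0$. Choose at least $ck^n\Per(r)$ such squares at mutual distance at least $3$. On $\bigcap_iV_{r_i}$, the event $V_B$ occurs and none of these squares has four open sides.

Now suppose that $V_B$ occurs. Open the four sides of one square and close all other bonds touching it. Then $V_B$ still occurs, since a witness can be made to vanish on the four sides by adding the coboundary of a function supported on the four corners. So, given $V_B$ and the bonds not touching the square, its sides are all open with probability at least $c$. By the FKG inequality,
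\[
\phi(V_r)^{k^n}\leq(1-c)^{ck^n\Per(r)}\phi(V_B).
\]
Take logarithms, divide by $k^n$, and let $k\to\infty$.
\end{proof}

The next property says that a loop gains little from what happens far away. Let $r_L=[-L,L]^n\cap\Z^n$.

\begin{Definition}\label{def:local}
Wilson loops are localized if there is an integer $K\geq2$ such that, with $R=KL$,
\[
\phi^0_{\Lambda_{4R}}(V^R_{r_L})\leq e^{o(L^{n-1})}\,\phi(V_{r_L})\qquad\text{as }L\to\infty.
\]
\end{Definition}

\section{The Area Law Regime}\label{sec:area}

Throughout this section $(p^*,q)$ is regular.

\subsection{Geometric Lemmas}

If $x$ and $y$ are neighbors and $\Lambda_k(x)$ and $\Lambda_k(y)$ are good, then their large clusters intersect. Indeed, a crossing of the first cube in the direction $y-x$ contains a path of diameter at least $k$ in the second.

Fix a large integer $\ell$. Call a vertex $x$ \emph{bad} if $\Lambda_\ell(y)$ fails to be good for some $y\in\Lambda_{2\ell}(x)$. For vertex sets $Y$ and $U$, let $b(Y,U)$ count the vertices joined to $Y$ by a path of bad vertices in $U$. If $\ell$ is large enough, then conditionally on the bonds at distance more than $10\ell$ from $U$,
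\begin{equation}\label{eq:peierls}
\phi\big(b(Y,U)\geq k\big)\leq e^{C|Y|-ck}.
\end{equation}
This is the usual Peierls argument. Partition $\Z^d$ into blocks of side $\ell$. There are at most $2^{|Y|}C_d^{\,j}$ sets of $j$ blocks all of whose components meet $Y$, where $C_d$ depends only on $d$. By~\eqref{eq:R1}, any $j$ given blocks meeting $U$ all contain bad vertices with conditional probability at most $(C\ell^de^{-c\ell})^{j/C_d}$.

Let $\Gamma$ be the set of vertices within distance $7\ell$ of $\gamma$. Write $\Sigma$ for the set of endpoints of the bonds in the support of a witness. The witness is \emph{reduced} if every vertex of $\Sigma\setminus\Gamma$ is joined to $\Gamma$ by a path of bad vertices in $\Sigma$.

\begin{Lemma}\label{lem:reduced}
On $V_S$ there is a reduced witness. If $R$ is large enough that $\Gamma\subset\Lambda_{R/4}$, then on $V^R_S$ there is a reduced witness of $V_S^{R/2}$.
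\end{Lemma}

\begin{proof}
Let $\alpha$ be a witness. On a cube disjoint from $\gamma$ we can write $\alpha=\delta\sigma$. The potential $\sigma$ is unique up to a constant and is constant along open paths in the cube.

Call $x$ \emph{tame} if $\dist(x,\gamma)>5\ell$ and $\Lambda_\ell(y)$ is good for all $y\in\Lambda_\ell(x)$. Let $\mathcal C_y$ be the large cluster of $\Lambda_\ell(y)$. For tame $x$, all the $\mathcal C_y$ with $y\in\Lambda_\ell(x)$ are connected within $\Lambda_{2\ell}(x)$, so they have the same potential. If $x\notin\mathcal C_x$, then the open cluster $\mathcal K$ of $x$ lies in $\Lambda_{\ell-1}(x)$ and is too small to contain any $\mathcal C_y$. For each such cluster $\mathcal K$, add to $\alpha$ the multiple of $\delta 1_{\mathcal K}$ that gives $\mathcal K$ the potential of $\mathcal C_x$. This does not depend on the choice of the tame vertex $x\in\mathcal K$, and only finitely many of the multiples are non-zero.

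The result is a witness for which every tame $x$ has the potential of $\mathcal C_x$. It vanishes on bonds with two tame endpoints. Hence every vertex of $\Sigma$ at distance more than $6\ell$ from $\gamma$ is bad.

Two bonds of the support lying in a common unit square belong to the same component of $\Sigma$. So the restriction of $\alpha$ to a component that misses $\Gamma$ is a cocycle, and we may discard it. For the second claim, modify the clusters of the tame vertices of $\Lambda_{R/2}$, restrict to $\Lambda_{R/2}$, and then discard components.
\end{proof}

Since $b(\Gamma,\Z^d)$ is almost surely finite, the lemma shows that $\bigcap_RV_S^R=V_S$ almost surely. Also, $\Sigma$ meets every vertical line over $S$, so~\eqref{eq:peierls} gives $\tau>0$.

Set $\theta=(d-1)/(d-2)\leq2$. The isoperimetric inequality on the surface of a cube has the following consequence.
\begin{equation}\label{eq:iso}
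\parbox{0.85\textwidth}{If a function on $\partial\Lambda_t$ differs from one of its neighboring values at no more than $k$ vertices, then it is constant outside a set of at most $Ck^\theta$ vertices.}
\end{equation}
To see this, apply the inequality to the largest level set if it has at least a third of the vertices. Otherwise apply it to a union of level sets with between one and two thirds of them.

Let $S_N=[0,N)^n\cap\Z^n$ and $V=V_{S_N}$. On $V$, choose a reduced witness by a fixed rule. For $\rho$ a power of two, let $N_\rho$ be the number of dyadic cubes of side $\rho$ that meet $\Sigma$. A surface made of thin tubes would have $N_\rho$ of order $|\Sigma|/\rho$. We need a better exponent.

\begin{Lemma}\label{lem:cover}
For all $N$ and $\rho$,
\[
\E(N_\rho\mid V)\leq Ch_\rho,\qquad\text{where } h_\rho=N^{d-1}\rho^{-5/4}+(N/\rho+1)^{d-2}.
\]
\end{Lemma}

\begin{proof}
We have $\phi(V)\geq e^{-CN^{d-1}}$ and $|\Sigma|\leq|\Gamma|+b(\Gamma,\Z^d)$. So~\eqref{eq:peierls} gives $\E(|\Sigma|\mid V)\leq CN^{d-1}$, and we may assume that $\rho\geq100\ell$.

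Let $\mathcal F_{z,t}$ be generated by the bonds outside $E(\Lambda_{t-1}(z))$. Suppose that $V$ occurs, that $\Lambda_t(z)$ misses $\gamma$, and that $|\Sigma\cap\partial\Lambda_t(z)|\leq\rho^{1/4}$. By~\eqref{eq:iso}, the potential takes one value on all but $C\sqrt\rho$ vertices of $\partial\Lambda_t(z)$. Give it this value throughout $\Lambda_{t-1}(z)$. The new cochain is unchanged outside $E(\Lambda_{t-1}(z))$, and its support contains at most $C\sqrt\rho$ bonds of that set. Closing these bonds ensures $V$. Thus, for a constant $C_1$,
\begin{equation}\label{eq:cheap}
\phi(V\mid\mathcal F_{z,t})\geq e^{-C_1\sqrt\rho}.
\end{equation}

Fix a vertex $z$ in each dyadic cube $Q$ of side $\rho$. Call $Q$ \emph{costly} if $\Lambda_{5\rho}(z)$ meets $\Gamma$, or if~\eqref{eq:cheap} fails for every integer $t\in(4\rho,5\rho]$. On $V$, a costly cube with $\Lambda_{5\rho}(z)\cap\Gamma=\emptyset$ has $|\Sigma\cap\Lambda_{5\rho}(z)|\geq\rho^{5/4}$. So, given $V$, the expected number of costly cubes of side $\rho$ is at most $Ch_\rho$.

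Call $Q$ \emph{exceptional} if it meets $\Sigma$ and is not costly, while its parent $Q'$ is costly. In that case~\eqref{eq:cheap} holds for some $t\in(4\rho,5\rho]$, and a path of bad vertices joins $\Lambda_\rho(z)$ to $\partial\Lambda_{2\rho}(z)$. By~\eqref{eq:peierls}, such a path exists with probability at most $Ce^{-c\rho}$ given $\mathcal F_{z,t}$. Where~\eqref{eq:cheap} holds, this is at most $Ce^{C_1\sqrt\rho-c\rho}\phi(V\mid\mathcal F_{z,t})$. The event that $Q'$ is costly belongs to $\mathcal F_{z,t}$, since the cubes used to define it contain $\Lambda_{6\rho}(z)$. Summing over $t$,
\[
\phi(V,\ Q\text{ is exceptional})\leq Ce^{-c\rho}\,\phi(V,\ Q'\text{ is costly}).
\]

All sufficiently large ancestors of a cube are costly. Hence a cube meeting $\Sigma$ is either costly or contained in an exceptional cube. As $h_\rho$ is decreasing in $\rho$,
\[
\E(N_\rho\mid V)\leq Ch_\rho+C\sum_{\rho'\geq\rho}(\rho'/\rho)^de^{-c\rho'}h_{2\rho'}\leq Ch_\rho.\qedhere
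\]
\end{proof}

\subsection{A Comparison of Boundary Conditions}

The events we need depend on bonds arbitrarily close to the boundary of the domain. The next lemma bounds the cost of changing the boundary condition for such events.

\begin{Lemma}\label{lem:compare}
Let $D\subset\Z^d$ be finite and $Y=\Z^d\setminus D$. Let $X$ be a union of $k$ cubes, each of which is a single vertex or has side at most its distance to $Y$. If $A$ is a decreasing event depending only on the bonds of $E(D)$ with both endpoints in $X$, then
\[
\phi(A)\leq\phi^0_D(A)\leq C^k\phi^1_D(A).
\]
\end{Lemma}

\begin{proof}
The first inequality is monotonicity in the boundary condition. Assume that $A$ is non-empty. Let $Q_1,\dots,Q_k$ be the cubes and $\lambda_i=\dist(Q_i,Y)$. The cubes with $\lambda_i<1000$ contain at most $Ck$ vertices. Replace $A$ with the larger event that $A$ holds once all bonds at these vertices are closed. By finite energy this changes probabilities by a factor of at most $C^k$. So we may assume that $\lambda_i\geq1000$ for all $i$.

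\emph{A separating shell.} Put $w(x)=\dist(x,X)+\dist(x,Y)$ and $u(x)=\dist(x,X)/w(x)$. Then $w\geq1000$ and $|u(x)-u(y)|\leq|x-y|/w(x)$. Split $E(D)$ into three sets. The set $\mathsf I$ consists of the bonds with an endpoint in $\{u<1/8\}$, the set $\mathsf O$ of those with an endpoint in $\{u>3/8\}$, and $\mathsf M$ of the rest. The event $A$ depends only on $\mathsf I$.

Partition $\{1/8\leq u\leq3/8\}$ into sets $M_i$ according to the nearest cube $Q_i$. For $x\in M_i$ we have $w(x)\geq\lambda_i$ and
\[
w(x)/4\leq\dist(x,Y)-\dist(x,X)\leq2\lambda_i.
\]
Thus $M_i$ has diameter at most $C\lambda_i$ and is at distance at least $\lambda_i/8$ from $X\cup Y$.

\emph{Reduction to the shell.} Let $\eta$ denote a configuration on $\mathsf M\cup\mathsf O$ together with a boundary condition, and let $\pi(\eta)>0$ be the conditional probability of $A$ given $\eta$. By the FKG inequality we can couple $\eta^0\sim\phi^0_D(\cdot\mid A)$ and $\eta^1\sim\phi^1_D$ so that $\eta^0\leq\eta^1$. We have $\E(1/\pi(\eta^0))=1/\phi^0_D(A)$ and $\E(\pi(\eta^1))=\phi^1_D(A)$. Two applications of Jensen's inequality give
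\[
\log\frac{\phi^0_D(A)}{\phi^1_D(A)}\leq\E\big(\log\pi(\eta^0)-\log\pi(\eta^1)\big).
\]
The function $\pi$ depends only on the partition that $\eta$ induces on the endpoints of $\mathsf I$. Merging two classes changes it by a factor of at most $q$. Let $n_1$ count the bonds of $\mathsf M$ on which $\eta^0$ and $\eta^1$ differ. Let $n_2$ count the clusters of $\eta^1|_{\mathsf M}$ which touch both $\mathsf I$ and $\mathsf O$. Changing $\eta^0$ to $\eta^1$ on $\mathsf M$ causes at most $n_1$ merges. Changing $\mathsf O$ and the boundary condition then causes at most $n_2$ more. It remains to show that $\E(n_1+n_2)\leq Ck$.

\emph{Counting.} By~\eqref{eq:R2} and the domain Markov property, the configurations differ on a given bond at $M_i$ with probability at most $Ce^{-c\lambda_i}$. Hence $\E(n_1)\leq C\sum_i\lambda_i^de^{-c\lambda_i}\leq Ck$.

Each cluster counted by $n_2$ contains a vertex $z$ with $|u(z)-1/4|\leq1/1000$. Set $j=\lfloor\lambda_i/100\rfloor$. The vertices of this kind in $M_i$ can be covered by $C$ cubes $\Lambda_j(z)$ centered at such vertices. For each of these, $\Lambda_{4j}(z)$ touches neither $\mathsf I$ nor $\mathsf O$. If $\Lambda_j(y)$ is good for every $y\in\Lambda_j(z)$, then at most one of the counted clusters meets $\Lambda_j(z)$. By~\eqref{eq:R1} this fails with probability at most $C\lambda_i^de^{-c\lambda_i}$, and in any case at most $C\lambda_i^d$ clusters meet $\Lambda_j(z)$. Hence $\E(n_2)\leq Ck$.
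\end{proof}

\subsection{A Flattening Lemma}

Fix a box $r\subset\Z^n$. Its \emph{wall} is the set of vertices outside $r\times\Z$ with a neighbor in $r\times\Z$. A subset $A$ of the wall is \emph{admissible} if it contains all sufficiently high wall vertices and no sufficiently low ones. The flat admissible set $A_0$ consists of the wall vertices with $x_d\geq1$.

Let $D_M=r\times(-M,M]$. Its outer vertex boundary consists of a top, a bottom, and part of the wall. Let $\Sep_M(A)$ be the event that no open path in $E(D_M)$ joins $A$ or the top to the rest of this boundary. Once $A$ agrees with $A_0$ at all heights outside $(-M,M]$, these decreasing events grow with $M$, while the measures $\phi^1_{D_M}$ decrease. So we can define
\[
\Phi(A)=\lim_{M\to\infty}-\log\phi^1_{D_M}(\Sep_M(A))\in[0,\infty)
\]
as a decreasing limit. The same monotonicity shows that $\Phi$ is invariant under vertical translations. It is also invariant under a vertical reflection followed by complementation.

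On $\Sep_M(A_0)$, let $\sigma$ be the indicator of being connected to $A_0$ or the top. Set $h=\sigma-1_{\{x_d\geq1\}}$ on $D_M$ and $h=0$ elsewhere. Then $\chi_r+\delta h$ is a witness for $r$. Therefore
\begin{equation}\label{eq:FPhi}
F(r)\leq\Phi(A_0).
\end{equation}

\begin{Lemma}\label{lem:flat}
Every admissible set satisfies $\Phi(A)\geq\Phi(A_0)$.
\end{Lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:submod}
\Phi(A\cup A')+\Phi(A\cap A')\leq\Phi(A)+\Phi(A').
\end{equation}
Fix a large $M$. Divide the boundary of $D_M$ into four sets: the set $T$ formed by $A\cap A'$ and the top, the sets $P=A\setminus A'$ and $P'=A'\setminus A$, and the remainder $B$. Let $\mathbb P=\phi^1_{D_M}(\cdot\mid T\nc B)$. Let $\mathcal K_T$ and $\mathcal K_B$ be the sets of open bonds connected to $T$ and to $B$, without using the boundary wiring.

The pair $(\mathcal K_T,\mathcal K_B)$ is positively associated under $\mathbb P$ for the order in which $\mathcal K_T$ increases and $\mathcal K_B$ decreases. We recall the argument of~\cite{BHK}, since our boundary is wired. Given $\mathcal K_T$, the remaining bonds have the law of $\phi^1_{D_M}$ conditioned on all bonds touching $T$ or $\mathcal K_T$ being closed. This is because clusters meeting the boundary carry no factor of $q$. That law is positively associated and is stochastically decreasing in $\mathcal K_T$. The same holds with $T$ and $B$ exchanged. By the conditional covariance formula, resampling either coordinate given the other preserves positive association. Alternate resampling from a deterministic state converges in law to the pair under $\mathbb P$, which proves the claim.

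It follows that
\begin{align*}
\mathbb P(\Sep_M(A))&\leq\mathbb P(P\nc B)\,\mathbb P(P'\nc T),\\
\mathbb P(\Sep_M(A'))&\leq\mathbb P(P'\nc B)\,\mathbb P(P\nc T),\\
\mathbb P(\Sep_M(A\cup A'))&\geq\mathbb P(P\nc B)\,\mathbb P(P'\nc B),\\
\mathbb P(\Sep_M(A\cap A'))&\geq\mathbb P(P\nc T)\,\mathbb P(P'\nc T).
\end{align*}
All four events on the left imply $T\nc B$, so~\eqref{eq:submod} follows.

Next we remove overhangs. Suppose that $A$ agrees with $A_0$ at heights outside $[-H,H]$. For each vertical line $v$ of the wall, define $g(v)$ by requiring that $A$ have exactly $z-g(v)$ points of $v$ strictly below height $z$, for all $z>H$. Let $A^{(j)}$ be the set of points lying in at least $j$ of the translates $A+e_d,\dots,A+ke_d$. These sets arise from the translates by repeatedly replacing a pair with its union and intersection. Hence $\sum_j\Phi(A^{(j)})\leq k\Phi(A)$.

The point of $v$ at height $z$ lies in exactly $z-g(v)$ translates if $H<z\leq k-H$. Lower points lie in at most $2H$ translates, and higher points in at least $k-2H$. So $A^{(j)}=\{x_d\geq g+j\}$ whenever $2H+1<j<k-2H-1$. Write $\Phi(g)=\Phi(\{x_d\geq g\})$. Since $\Phi\geq0$, letting $k\to\infty$ gives $\Phi(g)\leq\Phi(A)$.

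Finally we fold. For any integer $t$, symmetry gives $\Phi(t-g)=\Phi(g)$ and $\Phi(g\vee(t-g))=\Phi(g\wedge(t-g))$. So~\eqref{eq:submod} yields $\Phi(g\vee(t-g))\leq\Phi(g)$. With $t=\min g+\max g$, this step at least halves the oscillation of the integer-valued function $g$. After finitely many steps $g$ is constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:prcm}}

By Proposition~\ref{prop:easy} and~\eqref{eq:FPhi}, it suffices to show that
\begin{equation}\label{eq:goal}
\Phi(A_0)\leq\tau|r|+C\Per(r).
\end{equation}
Let $a_1,\dots,a_n$ be the sides of $r$, let $s=\min_i a_i$, and let $a=\prod_i(a_i+1)$. Take $N$ large, and let $\rho_0$ be the least power of two exceeding $N^d$. By Lemma~\ref{lem:cover} and Markov's inequality, with probability at least $1/2$ given $V=V_{S_N}$,
\begin{equation}\label{eq:typical}
|\Sigma|\leq CN^n\qquad\text{and}\qquad\sum_{\rho\leq\rho_0}\min(1,\rho/s)\,N_\rho\leq CN^n/s.
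\end{equation}
Here we used that $\rho^{-1/4}$ is summable over powers of two. The first bound implies that $\Sigma\subset(-\rho_0,\rho_0)^d$.

Given an offset $v\in\prod_i\Z/(a_i+1)\Z$, consider the grid of vertical hyperplanes $x_i\equiv v_i \pmod{a_i+1}$. It cuts $\Z^d$ into columns whose cross sections are translates of $r$. Let $r^1,\dots,r^J$ be the cross sections which lie in $S_N$ together with their neighbors. Then $J=(1+o(1))N^n/a$.

Call a dyadic cube of side $\rho$ \emph{near} if its distance to the grid is less than $\rho$. Let $\mathcal T$ be the set of near cubes of side at most $\rho_0$ that meet $\Sigma$. For a uniformly random offset, a cube is near with probability at most $C\min(1,\rho/s)$. So when~\eqref{eq:typical} holds, some offset has $|\mathcal T|\leq k$, where $k=CN^n/s$. The parent of a near cube is near. Thus $\mathcal T$ is a subforest of the dyadic tree whose roots are among $2^d$ fixed cubes, and there are at most $C^k$ possibilities for it.

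Write the witness as $\chi_{S_N}+\delta h$. On $S_N\times\Z$ it equals $\delta\sigma$, where $\sigma=1_{\{x_d\geq1\}}+h$. Let $A^j$ be the intersection of $\{\sigma=1\}$ with the wall of $r^j$. This set is admissible. Along a vertical line of the grid, $\sigma$ can change only between vertices of $\Sigma$, and these vertices are unit cubes in $\mathcal T$. So, given $\mathcal T$, there are at most $2^k$ possibilities for $(A^j)_{j\leq J}$.

Fix $v$, $\mathcal T$, and $(A^j)$. Put $M=3\rho_0$ and $D=\bigcup_jr^j\times(-M,M]$. Let $X$ be the union of the unit cubes in $\mathcal T$ and of those children of members of $\mathcal T$ which are not near and lie in $D$. Then $X$ is a union of at most $Ck$ cubes as in Lemma~\ref{lem:compare}. It contains every vertex of $\Sigma$ that lies in $D$ or in the grid.

Let $\mathcal E$ be the event that, for each $j$, the closed bonds with both endpoints in $X$ separate $A^j$ and the top from the rest of the boundary of the $j$-th column. The existence of a witness with the given data implies $\mathcal E$. The columns are independent under $\phi^1_D$. So Lemmas~\ref{lem:compare} and~\ref{lem:flat} give
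\[
\phi(\mathcal E)\leq C^k\phi^1_D(\mathcal E)\leq C^k\prod_{j\leq J}e^{-\Phi(A^j)}\leq C^ke^{-J\Phi(A_0)}.
\]
Summing over the data,
\[
\tfrac12\,\phi(V)\leq a\,C^k\exp\big(-(1+o(1))N^n\Phi(A_0)/a\big).
\]
Letting $N\to\infty$ yields $\Phi(A_0)\leq a(\tau+C/s)\leq\tau|r|+C|r|/s$. As $\Per(r)\geq|r|/s$, this proves~\eqref{eq:goal}.\qed

For $q=2$, the quantity $\Phi(A_0)$ is the free energy of the Dobrushin interface in the cylinder $r\times\Z$. So we have also shown that this free energy exceeds $\tau|r|$ by exactly the order $\Per(r)$, at all subcritical temperatures.

\subsection{Localization}

\begin{Proposition}\label{prop:localarea}
If the coefficient group is finite, then Wilson loops are localized.
\end{Proposition}

\begin{proof}
Write $V=V_{r_L}$, $V^t=V^t_{r_L}$, and $R=KL$ with $K\geq16$. Lemma~\ref{lem:compare} with the single cube $\Lambda_R$ gives $\phi^0_{\Lambda_{4R}}(V^R)\leq C\phi(V^R)$. It remains to compare $\phi(V^R)$ with $\phi(V)$.

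On $V^R$, take a reduced witness of $V^{R/2}$. For the multiples $t$ of $20\ell$ in $[2L,R/4]$, set
\[
Z_t=\{x\in\Sigma:t\leq|x|<t+20\ell\},\qquad b_t=|\{x\in\Sigma:|x|\geq t\}|.
\]
Let $\varepsilon>0$ be a small constant.

First consider the case that $|Z_t|^\theta\leq\varepsilon b_t$ for some $t$. Fix $t$, the set $Z=Z_t$, and the restriction of the witness to the bonds of $\partial\Lambda_t$. If $|Z|=z$, there are at most $R^{1+Cz}$ choices. Let $\mathcal E$ be the event that this restriction extends to a witness of $V^t$. It depends only on the bonds of $\Lambda_t$. Such a witness has the form $\chi_{r_L}+\delta h$. By~\eqref{eq:iso} we can normalize $h$ to vanish on $\partial\Lambda_t$ outside a fixed set of at most $Cz^\theta$ vertices. If the outward bonds at these vertices are closed, then extending $h$ by zero gives a witness of $V$. Thus $\phi(\mathcal E)\leq e^{Cz^\theta}\phi(V)$.

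Because the witness is reduced, $b(Z,\Z^d\setminus\Lambda_{t+15\ell})\geq b_t-z\geq z^\theta/\varepsilon-z$. By~\eqref{eq:peierls}, applied conditionally on the bonds of $\Lambda_t$, the first case has probability at most
\[
R\,\phi(V)\sum_{z\geq0}\exp\big(Cz\log R+(C-c/\varepsilon)z^\theta\big)\leq e^{C(\log R)^{d-1}}\phi(V),
\]
once $\varepsilon$ is fixed small enough. The choice of $\varepsilon$ does not depend on $K$.

In the remaining case, $b_t-b_{t+20\ell}=|Z_t|>(\varepsilon b_t)^{1/\theta}$ for every $t$. Since $1/\theta=1-1/n$, concavity gives $b_t^{1/n}-b_{t+20\ell}^{1/n}\geq\varepsilon^{1/\theta}/n$. Summing over $t$ shows that $|\Sigma|\geq cR^n$. By~\eqref{eq:peierls}, this has probability at most $\exp(CL^{n-1}-cK^nL^n)$. For $K$ large that is at most $\phi(V)$, because $\phi(V)\geq e^{-CL^n}$.

Finally, $(\log R)^{d-1}=o(L^{n-1})$ since $n\geq2$.
\end{proof}

\section{The Perimeter Law Regime}\label{sec:perimeter}

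In this section we assume (b) or (c) of Theorem~\ref{thm:main}. Let $m(k)=\phi^1_{\Lambda_k}(0\leftrightarrow\partial\Lambda_k)$. In case (b), $m(k)\leq Ce^{-ck}$ by Duminil-Copin, Raoufi, and Tassion~\cite{DRT}. In case (c), $m(k)\leq C(\log k)^{5/2}/k$ for $k\geq2$, by van Engelenburg, Garban, Panis, and Severo~\cite[Theorems 1.2 and 1.4]{EGPS}.

\begin{Lemma}\label{lem:sep}
There is a decreasing, summable function $\psi$ with the following property. Let the outer boundary of a finite set $D$ be partitioned into $T$ and $B$, and let $\Pi\subset E(D)$ separate $T$ from $B$. Then
\[
-\log\phi\big(T\nc B\text{ in }E(D)\big)\leq\sum_{e\in\Pi}\psi\big(\dist(e,\Z^d\setminus D)\big).
\]
\end{Lemma}

\begin{proof}
It suffices to prove the bound for $\phi^1_D$. For $e\in\Pi$, consider the decreasing event that $e$ is closed or is not connected to the boundary. In case (b) it has probability at least $\max(1-p^*,1-Ce^{-c\,\dist(e,\Z^d\setminus D)})$. Together these events imply $T\nc B$, so the FKG inequality gives the claim.

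In case (c) we follow Bricmont, Lebowitz, and Pfister~\cite{BLP}. We have $\phi^1_D(T\nc B)=Z^\pm/Z^+$. These are Ising partition functions on $D$, with boundary spins that are all $+$ for $Z^+$ and are reversed on $T$ for $Z^\pm$. Multiply the couplings on $\Pi$ by $\lambda\in[0,1]$. At $\lambda=0$ the two partition functions agree. The $\lambda$-derivative of $\log(Z^+/Z^\pm)$ is a constant times
\[
\sum_{xy\in\Pi}\big(\langle\sigma_x\sigma_y\rangle^+_\lambda-\langle\sigma_x\sigma_y\rangle^\pm_\lambda\big).
\]
Lebowitz's inequality for duplicated variables~\cite{Leb}, as used in~\cite{BLP}, says that the covariance of $\sigma_x$ and $\sigma_y$ is no larger under $+$ than under $\pm$ boundary conditions. Also $|\langle\sigma_x\rangle^\pm_\lambda|\leq\langle\sigma_x\rangle^+_\lambda\leq\langle\sigma_x\rangle^+_1$. So each summand is at most $2\langle\sigma_x\rangle^+_1\langle\sigma_y\rangle^+_1$. The claim follows because $\langle\sigma_x\rangle^+_1\leq m(k)$ whenever $\Lambda_k(x)\subset D$, and $\sum_km(k)^2<\infty$.
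\end{proof}

\begin{Proposition}\label{prop:perimeter}
Every box satisfies $F(r)\leq C\Per(r)$, so that $\tau=0$. Moreover, $\bigcap_RV^R_S=V_S$ almost surely, and Wilson loops are localized.
\end{Proposition}

\begin{proof}
Apply Lemma~\ref{lem:sep} with $D=[-2M,2M]^n\times[1,2M]$ and $T=r\times\{0\}$. Let $\Pi$ consist of the bonds leaving $r\times[1,M]$ sideways or upward. Suppose that $T\nc B$, and let $h$ be the indicator of the vertices of $D$ connected to $T$ in $E(D)$. Then $\chi_r-\delta h$ is a witness. Hence, for large $M$,
\[
F(r)\leq\Per(r)\sum_k\psi(k)+|r|\,\psi(M).
\]
Letting $M\to\infty$ proves the first claim.

Suppose that $S\subset r_L$, that $V^R_S$ occurs, and that $\Lambda_L\nc\partial\Lambda_R$. Write a witness of $V_S^R$ as $\chi_S+\delta h$, and replace $h$ by zero outside the clusters meeting $\Lambda_L$. This gives a witness of $V_S$. All clusters are almost surely finite, so the second claim follows.

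Now take $S=r_L$ and $R=2L$. Let $\mathcal A=\{\Lambda_L\nc\partial\Lambda_R\}$ and $\mathcal A'=\{\Lambda_R\nc\partial\Lambda_{4R}\}$. Apply Lemma~\ref{lem:sep} to each annulus, with $\Pi$ halfway across it. Both events have probability at least $\exp(-CL^n\psi(cL))$, which is $e^{-o(L^{n-1})}$ because $k\psi(k)\to0$. On $\mathcal A'$, condition on the clusters meeting $\Z^d\setminus\Lambda_{4R-1}$. The remaining bonds, which include those of $\Lambda_R$, have a free measure dominated by $\phi^0_{\Lambda_{4R}}$. Together with the FKG inequality this gives
\[
\phi(V_S)\geq\phi(\mathcal A)\,\phi(V^R_S)\geq\phi(\mathcal A)\,\phi(\mathcal A')\,\phi^0_{\Lambda_{4R}}(V^R_S).\qedhere
\]
\end{proof}

\section{A Sharp Constant for the Perimeter Term}\label{sec:constant}

Assume the hypotheses of Theorem~\ref{thm:main}, take coefficients in $\Z_q$, and set $G(S)=F(S)-\tau|S|$. We have shown that Wilson loops are localized and that
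\begin{equation}\label{eq:order}
c\Per(r)\leq G(r)\leq C\Per(r)\qquad\text{for all boxes }r.
\end{equation}

\subsection{Reflections}

A \emph{mirror} is a hyperplane of $\mathbb R^n$ of the form $x_i=t$ with $t\in\frac12\Z$, or $x_i\pm x_j=t$ with $i\neq j$ and $t\in\Z$. Given a mirror and a set $S$, let $S^+$ and $S^-$ be the symmetric sets that agree with $S$ on one or the other closed half-space.

\begin{Lemma}\label{lem:RP}
For every mirror and finite set $S$, we have $2F(S)\geq F(S^+)+F(S^-)$.
\end{Lemma}

\begin{proof}
Extend the mirror vertically, and let $D\subset\Z^d$ be a large finite symmetric set. Define
\[
Z(S)=\sum_h\prod_{e\in E(D)}\Big(1+\frac{p^*}{1-p^*}\,1_{\{(\chi_S+\delta h)(e)=0\}}\Big),
\]
where the sum is over $\Z_q$-valued functions $h$ supported in $D$. Expanding the product shows that $Z(S)/Z(\emptyset)$ is the $\phi^1_D$-probability that some such $h$ makes $\chi_S+\delta h$ a witness. This increases to $\phi(V_S)$ as $D$ exhausts $\Z^d$.

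If the mirror contains vertices, then no bond crosses it. Given $h$ on the mirror, the sum factors over the two sides. If the mirror bisects bonds, then $\chi_S$ vanishes on those bonds, and each contributes a positive semidefinite kernel in the values of $h$ at its endpoints. In both cases the Cauchy--Schwarz inequality gives $Z(S)^2\leq Z(S^+)Z(S^-)$.
\end{proof}

For a periodic set $P\subset\Z^n$, let $\overline F(P)=\lim F(P\cap B)/|B|$, where $B$ is a box with diverging sides. The limit exists by~\eqref{eq:subadd}. It is the same for boxes with diagonal faces, since large boxes of either kind can be tiled by those of the other up to a boundary layer. Define $\overline G(P)$ and $\overline{\Per}(P)$ in the same way.

Suppose that $n$ mutually orthogonal families of parallel mirrors cut $\mathbb R^n$ into bounded cells. For a closed cell $Q$, let $S^Q$ be the periodic set obtained from $S\cap Q$ by repeated reflection in the faces of $Q$. We need the chessboard estimate for cells of unequal sizes, so we include a proof.

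\begin{Lemma}\label{lem:chess}
For every finite set $S$, we have $G(S)\geq\sum_Q\mathrm{vol}(Q)\,\overline G(S^Q)$.
\end{Lemma}

\begin{proof}
The corresponding relation for $|S|$ is an equality, so it suffices to treat $F$. Let $H_0,\dots,H_k$ be consecutive mirrors of one family, with $S$ strictly between $H_0$ and $H_k$. Let $u_j$ be the value of $F$ on the part of $S$ to the left of $H_j$ together with its image in $H_j$. Then $u_0=0$ and $u_k\leq2F(S)$.

Let $S_{j,i}$ consist of $i$ consecutive copies of the slab of $S$ between $H_{j-1}$ and $H_j$, each the mirror image of the previous one. Attach to the two ends of $S_{j,2i}$ the part of $S$ to the left of $H_{j-1}$ and its mirror image. Let $f_i$ be the value of $F$ on the resulting set, so that $f_0=u_{j-1}$ and $f_1=u_j$. Lemma~\ref{lem:RP}, applied one slab away from the center, gives $2f_i\geq f_{i-1}+f_{i+1}$. By this concavity and~\eqref{eq:subadd},
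\[
u_j-u_{j-1}\geq\lim_{i\to\infty}f_i/i=2\lim_{i\to\infty}F(S_{j,i})/i.
\]
Summing over $j$ gives $F(S)\geq\sum_j\lim_iF(S_{j,i})/i$. Now apply the same argument to each $S_{j,i}$ with the remaining families in turn.
\end{proof}

Taking unit cells centered at the vertices shows that $G\geq0$, and hence that $\overline G\geq0$. So we may drop any cells from the sum in Lemma~\ref{lem:chess}. Applying the lemma to $P\cap B$ gives its analogue for the densities of a periodic set $P$.

\subsection{Proof of Theorem~\ref{thm:main}}

Let $P_{a,b}$ be a periodic set of stripes orthogonal to the first axis, with width $a$ and gaps of width $b$. Define
\[
\kappa_{a,b}=\frac{\overline G(P_{a,b})}{\overline{\Per}(P_{a,b})}=\frac{a+b}2\,\overline G(P_{a,b}),\qquad\kappa=\sup_{a,b}\kappa_{a,b}.
\]

\emph{The lower bound.} Consider a cell which straddles a flat piece of the boundary of a set, reaching $a/2$ into the set and $b/2$ out of it. Its reflections form a copy of $P_{a,b}$. So in Lemma~\ref{lem:chess} it contributes $\kappa_{a,b}$ times the size of that piece. Applied to wider stripes, this shows that $\kappa_{a,b}$ is increasing in both indices. Thus $\kappa=\lim_a\kappa_{a,a}$.

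Say that $S$ has \emph{scale} $s$ if it is a union of blocks of a product partition of $\Z^n$ whose intervals all have length at least $s$. For $a<s$, place mirrors at distance $a/2$ on both sides of each hyperplane of the partition. Cells of the kind just described account for at least a fraction $(1-a/s)^{n-1}$ of the boundary of $S$. Hence $G(S)\geq\kappa_{a,a}(1-a/s)^{n-1}\Per(S)$. Taking $S$ to be a large cube and using~\eqref{eq:order}, we get $\kappa<\infty$. Consequently there are $\varepsilon_s\to0$ such that
\begin{equation}\label{eq:lower}
\Delta(S):=G(S)-\kappa\Per(S)\geq-\varepsilon_s\Per(S)\qquad\text{if $S$ has scale $s$.}
\end{equation}
The same inequality holds for the density $\overline\Delta=\overline G-\kappa\,\overline{\Per}$ of a periodic set of scale $s$.

\emph{The upper bound for cubes.} Let $R=KL$ as in Definition~\ref{def:local}. Write $\|t\|$ for the distance from $t$ to $10R\Z$, and set
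\[
P_j=\{x\in\Z^n:\|x_1\|,\dots,\|x_j\|\leq L\}.
\]
The set $P_1$ consists of stripes, so $\overline\Delta(P_1)\leq0$. The set $P_n$ is an array of translates of $r_L$.

For $j<n$, apply Lemma~\ref{lem:chess} to $P_j$ with the mirrors $x_1\pm x_{j+1}\in10R\Z$, and $x_i\in5R\Z$ for the other indices $i$. Reflections of the first kind exchange $\|x_1\|$ and $\|x_{j+1}\|$, and those of the second kind preserve every $\|x_i\|$. The cells are congruent. On half of them $\|x_1\|\geq\|x_{j+1}\|$, and on the other half the reverse inequality holds.

Let $P_j'$ be the image of $P_j$ under the exchange of $x_1$ and $x_{j+1}$. Cells of the first type generate $P_j\cap P'_j=P_{j+1}$, and cells of the second type generate $P_j\cup P'_j$. No point of $P_j\setminus P_j'$ is adjacent to a point of $P_j'\setminus P_j$, so the perimeter densities of the two generated sets add up to $2\overline{\Per}(P_j)$. Therefore
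\[
2\overline\Delta(P_j)\geq\overline\Delta(P_{j+1})+\overline\Delta(P_j\cup P_j')\geq\overline\Delta(P_{j+1})-C\varepsilon_L/R,
\]
where the last step is~\eqref{eq:lower}. By induction $\overline\Delta(P_n)\leq C\varepsilon_L/R$. Multiplying by the volume of a period,
\[
(10R)^n\,\overline F(P_n)\leq\tau|r_L|+\kappa\Per(r_L)+o(L^{n-1}).
\]

Let $S$ be a union of $J$ cubes of the array. Restricting a witness for $S$ shows that a translate of $V^R_{r_L}$ occurs around each cube. The corresponding translates of $E(\Lambda_{4R})$ are disjoint. By the domain Markov property and monotonicity, $\phi(V_S)\leq\phi^0_{\Lambda_{4R}}(V^R_{r_L})^J$. Localization now gives $(10R)^n\overline F(P_n)\geq F(r_L)-o(L^{n-1})$. We conclude that
\begin{equation}\label{eq:cube}
\Delta(r_L)\leq o(L^{n-1}).
\end{equation}

\emph{General boxes.} By~\eqref{eq:lower} and~\eqref{eq:cube}, there are $\eta_L\to0$ such that $\Delta(r_L)\leq\eta_L|r_L|/L$, and such that $\Delta(r)\geq-\eta_L|r|/L$ for every box with sides at least $L$. Lemma~\ref{lem:RP}, with a mirror half a unit from the center of a box, shows that $F(r)$ is concave in each side length. So is $\Delta(r)$, since $|r|$ and $\Per(r)$ are affine in each side length.

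Put $s=2L+1$. Let $r(a)$ be a box with one side equal to $a$ and the others fixed and at least $s$. Suppose that $\Delta(r(s))\leq\eta|r(s)|/L$ for some $\eta\geq\eta_L$. Then for all $a\geq s$, concavity gives
\[
\Delta(r(a))\leq\Delta(r(s))+\frac{a-s}{s-L}\big(\Delta(r(s))-\Delta(r(L))\big)\leq4\eta\,\frac{|r(a)|}L.
\]
Starting from $r_L$ and stretching one side at a time, we obtain $|\Delta(r)|\leq4^n\eta_L|r|/L$ for every box with sides at least $2L+1$. Given $r$, take the largest such $L$. Then $|r|/L\leq C\Per(r)$, so
\[
\big|F(r)-\tau|r|-\kappa\Per(r)\big|\leq C\eta_L\Per(r).
\]
This is~\eqref{eq:main}, with the stated uniformity. Finally, $\kappa>0$ by~\eqref{eq:order}.\qed

\end{document}
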